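\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{main}[theorem]{Main Result}
\newenvironment{proof}{\par\noindent\textbf{Proof}\hspace{1em}}{\hfill$\Box$\par}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\GL}{\mathsf{GL}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\typ}{\mathrm{typ}}

\begin{document}
\title{Graphs on flags that determine a vector space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take the flags of two arbitrary types in a projective space over an infinite skew field, and join two of them when their Weyl distance belongs to a prescribed set. We decide exactly when the resulting graph determines the projective space. Apart from trivial cases there is a single obstruction, which can be read off from the set of distances. The same holds over finite fields that are large compared with the dimension, but not over the field with two elements.
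\end{abstract}

\section{Introduction}
Write $\PG(n,\L)$, $n\geq2$, for the projective space of a vector space of dimension $n+1$ over a skew field $\L$. By the Fundamental Theorem of Projective Geometry, the vector space can be recovered from the incidence of points and lines, and by a theorem of Chow \cite{Chow} from any Grassmann geometry. After work of Blunck and Havlicek \cite{BH} and of Lim \cite{Lim}, De Schepper and Van Maldeghem \cite{DV} proved that it can be recovered from every nontrivial bipartite graph in which an $i$-space is joined to a $j$-space when they meet in dimension exactly $k$, or at least $k$.

The first of these two conditions prescribes one Weyl distance between \emph{vertices} of the building of $\PG(n,\L)$. That question has since been studied for polar spaces \cite{DV2,DP} and, for opposition, in exceptional buildings \cite{BV}. For subspaces over finite fields one also has Ustimenko's maximality theorem \cite{Ust}. At the other extreme, Abramenko and Van Maldeghem \cite{AV} treated one Weyl distance between \emph{chambers}; see also \cite{GV}.

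Here we take flags of two arbitrary types and an arbitrary set of Weyl distances. In this generality a nontrivial graph need not determine the space. For instance, take two copies of the set of point-line flags of $\PG(3,\L)$, and join two flags if they are equal or if their lines are skew. This graph is connected, and distinct vertices have distinct neighborhoods. Nevertheless the flags on any one line can be permuted at will. We show that this phenomenon, which we call \emph{splitting} and which resembles a wreath product, is the only obstruction.

Our basic notion, that of a pencil, is an infinite version of the round-up triples and quadruples of \cite{KV,DV}. In our setting a pencil need not lie in a Grassmann line, and we make no attempt to classify pencils. Instead we use the Demazure product to construct minimal configurations of them, called rulers. With these we study the residues that the graph can recognize. An extremal such residue either exhibits a splitting or reveals the whole projective space.

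The argument needs an infinite skew field. By compactness it extends, in each dimension, to all but finitely many finite fields. So our theorem contains the rigidity theorems of \cite{DV} for projective spaces, except over small finite fields. For flags some restriction on the field is necessary, but we have not found the exact one; see Section~\ref{finite}.

\section{Statements of the results}
Dimensions of subspaces are projective. A \emph{flag} $F$ is a chain of nonempty proper subspaces, and its \emph{type} $\typ F$ is the set of their dimensions. We write $F[t]$ for its member of dimension $t$; by convention $F[-1]$ is empty and $F[n]$ is the whole space. The set of flags of type $T$ is $\cF_T$.

Let $n\geq2$ and let $I,J\subseteq\{0,\ldots,n-1\}$ be nonempty. The \emph{Weyl distance} between $x\in\cF_I$ and $x'\in\cF_J$ is the matrix $(\dim(x[i]\cap x'[j]))_{i\in I,j\in J}$. Let $\chi$ be any map from Weyl distances to a set of colors. We let $\Gamma=\Gamma^n_{I,J;\chi}(\L)$ be the complete bipartite graph with biparts $\cF_I$ and $\cF_J$, with edges colored by $\chi$. Ordinary bipartite graphs correspond to the two colors ``adjacent'' and ``non-adjacent''. Isomorphisms map biparts to biparts and preserve colors.

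We call $\Gamma$ \emph{reduced} if any two vertices of one bipart are joined in different colors to some vertex of the other. This is only a normalization: if $\chi$ is not constant, it can be achieved by deleting superfluous elements of $I$ and $J$. We call $\Gamma$ \emph{trivial} if $I=J$ and the color of $\{x,x'\}$ depends only on whether $x=x'$.

Finally, let $p<q$ belong to $(I\cap J)\cup\{-1,n\}$, with $(p,q)\neq(-1,n)$ and with some element of $I\cup J$ strictly between them. We say that $\Gamma$ \emph{splits at $(p,q)$} if, whenever $(x[p],x[q])\neq(x'[p],x'[q])$, the color of $\{x,x'\}$ does not depend on those members of $x$ and $x'$ whose dimension lies strictly between $p$ and $q$.

\begin{main}\label{main1}
Let $\L$ and $\L'$ be infinite skew fields, let $n,n'\geq2$, and let $\Gamma=\Gamma^n_{I,J;\chi}(\L)$.
\begin{itemize}
\item[$(i)$] If $\Gamma$ is not reduced, or is trivial, or splits, then it has an automorphism that is not induced by a collineation or a duality.
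\item[$(ii)$] In all other cases, every isomorphism from $\Gamma$ to any graph $\Gamma^{n'}_{I',J';\chi'}(\L')$ is induced by a collineation or a duality from $\PG(n,\L)$ to $\PG(n',\L')$. In particular $n=n'$, and $\L'$ is isomorphic to $\L$ or to its opposite.
\end{itemize}
\end{main}

\begin{main}\label{main2}
For all $n,n'\geq2$ there is a number $N(n,n')$ such that Main Result~\ref{main1} holds for all skew fields $\L,\L'$ with more than $N(n,n')$ elements.
\end{main}

If $|I|=|J|=1$, which is the situation of \cite{DV}, then $\Gamma$ cannot split. The direct analogues for flags of the graphs of \cite{DV} are treated in Corollaries~\ref{cor1} and~\ref{cor2}.

\textbf{Notation.} Let $V$ be the underlying right vector space and $P_F$ the stabilizer of the flag $F$ in $\GL(V)$. Two flags are \emph{incident} if their union is a flag. The \emph{shadow} of $F$ in $\cF_T$ is the set of flags of type $T$ incident with $F$. It is an orbit of $P_F$, and we call it a \emph{residue} of type $\typ F$ if $\typ F\subseteq T$. A \emph{chamber} is a maximal flag. For $t\in T$ and a chamber $c$, the shadow of $c\setminus\{c[t]\}$ in $\cF_T$ is a \emph{$t$-line}; in Section~\ref{proofs} the word ``line'' always has this meaning. The stabilizer of this line is that of the flag formed by $c[t-1]$, $c[t+1]$ and the $c[j]$ with $j\in T\setminus\{t\}$. ``Almost all'' means ``all but finitely many''.

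\section{Proofs}\label{proofs}
\subsection{Generalities}
We first prove $(i)$, for any skew field. If $\Gamma$ is not reduced, interchange two indistinguishable vertices. If it is trivial, interchange the same two flags in both biparts. If it splits at $(p,q)$, fix a vertex $x$ and an element of $\GL(V)$ that is the identity on $x[p]$ and on $V/x[q]$ and acts nontrivially on the subspaces in between. Apply it to the vertices $x'$ with $(x'[p],x'[q])=(x[p],x[q])$, and fix all others. In each case we get an automorphism that moves exactly one element of some line, which no collineation or duality does.

We turn to $(ii)$. Let $c$ be a chamber and $B=P_c$. The orbits of $B$ on $\cF_T$ are called \emph{cells}, and the \emph{length} of a cell is the gallery distance from $c$ to its elements. We use the following standard consequences of the Bruhat decomposition and the gate property, see \cite[Chapters 5 and 6]{AB}.
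\begin{itemize}
\item[(B1)] There are finitely many cells. The cell of length $0$ is a single flag, and each other cell contains almost all elements of some line. Hence an orbit of a flag stabilizer is a singleton or infinite.
\item[(B2)] Every line has a \emph{gate}: all its other elements lie in one cell, which is longer than the cell of the gate. If $t\in T'\subseteq T$, then the projection $\cF_T\to\cF_{T'}$ maps a $t$-line bijectively onto a $t$-line, and gate to gate.
\item[(B3)] Let $P_s$ be the stabilizer of $c\setminus\{c[s]\}$. For a cell $D$, the set $P_sD$ is a cell or a union of two cells of consecutive lengths. Let $s*D$ be the longest one (the Demazure product). Each $y\in D$ lies in $h(s*D)$ for all $h\in P_s$ outside at most one coset of $B$. Each cell of positive length is $s*D$ for some $s$ and some shorter $D$. If $P$ is generated by $B$ and the $P_s$, $s\in K$, then a suitable sequence of operations $s*$, $s\in K$, takes every cell to the unique longest cell of its $P$-orbit.
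\item[(B4)] Every subgroup containing $B$ is a flag stabilizer, and $P_F\leq P_{F'}$ if and only if $F'\subseteq F$. For any flags $F,F'$, the product of $P_F\cap P_{F'}$ with the unipotent radical of $P_F$ contains the stabilizer of a chamber through $F$. That radical fixes all flags incident with $F$.
\end{itemize}
We also use Chow's theorem \cite{Chow} in the following form: a bijection between Grassmannians of projective spaces of dimension at least $2$ that preserves lines in both directions is induced by a collineation or a duality.

Let $G$ be the group of automorphisms of $\Gamma$ preserving each bipart. A \emph{chart} is an isomorphism from $\Gamma$ onto some $\Gamma^{n'}_{I',J';\chi'}(\L')$ with $\L'$ infinite. When working in a chart we drop the primes; the group $\GL(V)$ of the chart then acts on $\Gamma$ through $G$. A subset of a bipart is a \emph{good residue} if it is a residue in every chart. Since a chart composed with an element of $G$ is a chart, $G$ permutes the good residues.

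A $G$-set $\Theta$ is \emph{admissible} if, in every chart, $\GL(V)$ has finitely many orbits on $\Theta$ and the stabilizer of each $y\in\Theta$ is $P_{F(y)}$ for some flag $F(y)$. These orbits, the \emph{sheets} of $\Theta$, are then identified with sets $\cF_T$, and we write $y[t]$ for $F(y)[t]$. The set of good residues is admissible. A transitive admissible set may have several sheets, since $G$ need not preserve types.

A \emph{test set} in $\Theta$ is a subset invariant under $G_z$, for some element $z$ of some admissible set. A \emph{pencil} is an infinite subset $\Pi\subseteq\Theta$ such that every test set contains at most one or misses at most one element of $\Pi$. These two notions do not depend on a chart.

\subsection{Rulers}
\begin{prop}\label{rulers}
Let $\Theta$ be a transitive admissible set and $\pi$ a $G$-equivariant map from $\Theta$ to the set of good residues. Let $O\subseteq\Theta$ be an infinite test set meeting the fibers of $\pi$ in sets of bounded size. Then there is a union $R=\Pi_1\cup\cdots\cup\Pi_r$ of $r\geq1$ pencils with the properties below. Here the $G$-images of $R$ are called \emph{rulers}, those of the $\Pi_i$ are called \emph{strands}, and two distinct elements of a strand are called \emph{joined}.
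\begin{itemize}
\item[\rm(R1)] Every finite subset of a ruler lies in a $G$-image of $O$.
\item[\rm(R2)] A test set containing infinitely many elements of a ruler contains almost all of them. In particular, each element of a ruler is joined to almost all others.
\item[\rm(R3)] Joined elements have disjoint images under $\pi$.
\item[\rm(R4)] If, in some chart, infinitely many elements of a ruler are incident with a flag $F$, then $P_F$ fixes no element of that ruler.
\item[\rm(R5)] Two rulers sharing a joined pair, or infinitely many elements, are equal.
\end{itemize}
\end{prop}

\begin{proof}
Give the power set of $\Theta$ the product topology, and call the members of the closure of the family of test sets \emph{limit sets}. By compactness, for each $e$ the intersections of $e$ limit sets form a closed family. Let $\mathcal Z$ consist of the finite intersections of limit sets all of whose finite subsets lie in $G$-images of $O$.

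Fix a chart, and a chamber $c$ such that $B=P_c$ stabilizes $O$. Among the infinite $B$-invariant members of $\mathcal Z$, choose $Z$ such that the largest length $d$ of its cells is minimal, and then such that it has as few cells of length $d$ as possible. Let $D_0\subseteq Z$ have length $d$, and put $K=\{s: s*D_0=D_0\}$.

For any $s$, let $Z^s$ be the union of the cells $D$ with $s*D\subseteq Z$. By (B3), on each finite set $Z^s$ agrees with some $hZ$, $h\in P_s$. Hence $Z^s\in\mathcal Z$. Its cells have length at most $d$, and those of length $d$ belong to $Z$. So $Z^s$ is finite if $s\notin K$, while for $s\in K$ it is another minimal choice containing $D_0$. By (B3) we may thus assume that $Z$ is invariant under the group $P_F$ generated by $B$ and the $P_s$, $s\in K$.

Suppose that the shortest cell $D$ of some $P_F$-orbit in $Z$ has positive length. Then $D=s*D'$ with $D'$ shorter, so $s\notin K$ and $D\subseteq Z^s$, a contradiction. Hence $Z$ is a finite union of shadows of $F$. Let $\Pi_1,\ldots,\Pi_r$ be the infinite ones and $R$ their union. Then (R1) holds.

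Let $Z'$ be a test set. By (B4) there is $h\in P_F$ such that $Z\cap hZ'$ and $Z\setminus hZ'$ are $B$-invariant. Both belong to $\mathcal Z$, so the one not containing $D_0$ is finite. By (B1) it has at most one element in each $\Pi_i$. Thus the $\Pi_i$ are pencils, and every test set, hence every limit set, contains at most $r$ or misses at most $r$ elements of any ruler. This gives (R2), because the elements joined to a given one form a test set.

The fibers of $\pi$ are test sets, and by (R1) they meet $\Pi_i$ in finite sets. So $\pi$ maps $\Pi_i$ injectively to residues of one type, whence (R3). If $P_F$ fixes $y$, then $F(\pi(y))\subseteq F(y)\subseteq F$, so $\pi(y)$ meets $\pi(y')$ for each $y'$ incident with $F$. This holds for any flag $F$ in any chart, and so (R4) follows from (R2) and (R3).

For (R5), write $Z$ as an intersection of $e$ limit sets. A strand with two elements in $Z$ has at most $e$ elements outside $Z$. Hence two rulers sharing a joined pair share almost all of a strand. If $R\cap gR$ is infinite, $g\in G$, then $|gR\setminus R|\leq er+|Z\setminus R|$, and the same holds for $g^{-1}$. Among these $g$, choose one for which the symmetric difference $\Delta$ of $R$ and $gR$ is largest. By (R4), all elements of $\Delta$ have infinite $P_F$-orbits. By Neumann's separation lemma \cite{Neu}, a finite set with this property is disjoint from one of its images $h\Delta$, $h\in P_F$. The symmetric difference of $g^{-1}hgR$ and $R$ then has $2|\Delta|$ elements. So $\Delta$ is empty.
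\end{proof}

The ruler $R$ was constructed in one chart. We now show that rulers have the same shape in all charts.

\begin{prop}\label{shape}
In every chart, the stabilizer in $\GL(V)$ of a ruler $R$ is $P_{F(R)}$ for some flag $F(R)$, and $R$ is a union of infinite shadows of $F(R)$.
\end{prop}

\begin{proof}
Suppose that $R$ contains almost all elements of a line. By (R5) the stabilizer of that line stabilizes $R$. So $R$ contains the line, and by (B4) the stabilizer of $R$ is some $P_F$. Each infinite $P_F$-orbit in $R$ contains almost all of a line, whose stabilizer again lies in $P_F$. Hence the orbit contains a flag incident with $F$, and is a shadow of $F$. By (R4) there are no other orbits. It thus suffices to prove that every ruler contains a line.

\textbf{Curves.} For a nonzero vector $v$ and a hyperplane $\ker\varphi$, the \emph{perspectivity group} with center $v$ and axis $\ker\varphi$ consists of the invertible maps $w\mapsto w+v\xi\varphi(w)$, $\xi\in\L$. It fixes exactly the subspaces that contain the center or lie in the axis. Suppose it moves $y\in\cF_T$. The moved members are the $y[j]$ with $a\leq j\leq b$, for certain $a,b\in T$. Put $U_j=y[j]\cap\ker\varphi$, and let $E$ be spanned by $v$ and a vector of $y[a]\setminus U_a$. For a point $\alpha$ of $E$, let $y_\alpha$ arise from $y$ by replacing each moved member $y[j]$ with $U_j\oplus\alpha$. We call $\gamma=\{y_\alpha\}$ a \emph{curve} with \emph{range} $[a,b]$ and \emph{width} $|T\cap[a,b]|$. A curve of width $1$ is a line.

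The orbit of $y$ misses at most two elements of $\gamma$, and the stabilizer of $\gamma$ is transitive on $\gamma$. So (R5) has the following consequences. A perspectivity group fixing a joined pair in $R$ stabilizes $R$. If a perspectivity group stabilizes $R$ and moves $y\in R$, then $R$ contains the corresponding curve and is invariant under its stabilizer.

Every ruler contains a curve. Indeed, take a joined pair in it and a basis adapted to both flags. Some element of the ruler has a member not spanned by basis vectors. It is moved by one of the perspectivity groups that rescale a single basis vector, and these fix the pair.

Below, $j^-$ and $j^+$ denote the predecessor and the successor of $j$ in $T$.

\textbf{Step 1: in a ruler $R$ without lines, each element $z$ lies on a curve in $R$.}\\
Suppose not. Take a curve $\gamma\subseteq R$, with notation as above, and write $E=\langle e_1,e_2\rangle$ with $y_{\langle e_1\rangle}$ joined to $z$. Extend $e_1,e_2$ to a basis adapted to the $U_j$ and to the members of $y$ outside the range. Pick basis vectors $u\in U_{a^+}\setminus U_a$ and $u'\in U_b\setminus U_{b^-}$, with $u=u'$ if $a^+=b$. Every perspectivity group stabilizing $\gamma$ fixes $z$. Hence each member of $z$ is spanned by basis vectors, contains both or neither of $e_1,e_2$, and contains $u$ if it contains $u'$.

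The two groups of elementary transvections $e_2\mapsto e_2+u\xi$ and $u'\mapsto u'+e_1\xi$ fix $y_{\langle e_1\rangle}$ and move $y_{\langle e_2\rangle}$ along a line. So neither fixes $z$. Hence one member of $z$ contains $e_2$ but not $u$. Another contains $u'$ but not $e_1$, and therefore $u$ but not $e_2$. This is impossible in a chain.

\textbf{Step 2: a special joined pair.}\\
Suppose there are rulers without lines. Among all curves in such rulers, let $\gamma\subseteq R$ have minimal width. Choose $u\in U_{a^+}\setminus U_a$ and a hyperplane containing $U_a$ but not $u$, and let $U_j'$ be its intersection with $U_j$. To a point-line flag $(\alpha,\lambda)$ of the projective plane $\langle E,u\rangle$ we attach the element of the sheet of $\gamma$ with members
$$U_a\oplus\alpha\quad\mbox{and}\quad U_j'\oplus\lambda\quad(a<j\leq b),$$
and with the members of $y$ outside the range. Then $\gamma$ consists of the flags $(\alpha,\langle\alpha,u\rangle)$ with $\alpha\subseteq E$, which are pairwise opposite in the plane. The linear group of the plane extends to $V$ and is transitive on opposite pairs. So all opposite pairs are joined.

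Take a strand meeting $\gamma$ in an infinite set, and two of the common elements, $(\alpha_1,\lambda_1)$ and $(\alpha_2,\lambda_2)$. Choose a point $\alpha_0$ of $\lambda_2$ other than $\alpha_2$ and $\langle u\rangle$, and put $\lambda_0=\langle\alpha_0,\alpha_1\rangle$. Then $(\alpha_0,\lambda_0)$ is opposite all other elements of $\gamma$. Since strands are pencils, it is joined to at least one of the two chosen elements. After renaming, we have a joined pair
$$z=(\alpha,\lambda),\quad z^*=(\alpha^*,\lambda^*),\qquad \alpha^*\subseteq\lambda,\quad\alpha\not\subseteq\lambda^*.$$

Let $R'$ be the ruler containing it. As $z[a]\not\subseteq z^*[b]$, a subspace incident with both $z$ and $z^*$ lies in $z[a]\cap z^*[a]=U_a$ or contains $\langle z[b],z^*[b]\rangle=U_b\oplus E$. So it is incident with all elements of $\gamma$. If $R'$ contained a line, the first paragraph would give $\gamma\subseteq R'$, and hence $R'=R$. Thus $R'$ contains no line.

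\textbf{Step 3: a narrower curve.}\\
By Step 1, $z$ lies on a curve $\gamma'\subseteq R'$, say with range $[a',b']$. Take another element $z'\in\gamma'$, and write $z[j]=W_j\oplus\beta$ and $z'[j]=W_j\oplus\beta'$ in this range, as in the definition of a curve. In each case below we give a perspectivity group that fixes $z$ and $z^*$, and so stabilizes $R'$.

If $b'>b$, take a center in $W_{a'^+}\setminus W_{a'}$ and an axis containing $z[b']$ but not $\beta'$. If $a'<a$, take the center in $\beta$ and an axis containing $z'[b'^-]$ but not $z'[b']$. In both cases $z'$ moves along a line, a contradiction. By minimality it follows that $[a',b']=[a,b]$.

Now take the center in $\alpha^*$; any axis containing $z[a]$ gives a group fixing $z$ and $z^*$. If $\alpha^*\not\subseteq z'[b]$, let the axis contain $\langle z[a],z'[a]\rangle$ but not $W_b$. Then $z'[b]$ is moved and $z'[a]$ is not. If $\alpha^*\subseteq z'[b]$, let the axis contain $z[a]$ but not $\beta'$. We have $\alpha^*\not\subseteq z'[a]$, because $\alpha^*$ lies in $z[b]$ and $z'[a]\cap z[b]\subseteq z[a]$. So $z'[a]$ is moved and $z'[b]$ is not. In both cases $R'$ contains a curve of smaller width than $\gamma$, the final contradiction.
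\end{proof}

For $y\in R$, call $t$ \emph{moving} at $y$ if $t\in\typ F(y)\setminus\typ F(R)$. Since $\GL(V)$ is transitive on pairs of distinct elements on $t$-lines of a sheet, Proposition~\ref{shape}, (R2) and (R5) give the following.
\begin{itemize}
\item[(R6)] Some $t$ is moving at $y$. For each such $t$, the ruler $R$ contains a $t$-line through $y$, any two elements of any $t$-line in the sheet of $y$ are joined, and every ruler containing such a line is a $\GL(V)$-image of $R$.
\end{itemize}

\subsection{Good residues}
In this subsection $\Theta$ is a $G$-orbit of good residues and $\pi$ is the identity. In a given chart and bipart, whether a residue is good depends only on its type, so we may speak of \emph{good types}.

\begin{prop}\label{kinds}
In every chart, a ruler $R\subseteq\Theta$ lies in a single sheet $\cF_T$. Let $M$ be its set of moving types, and let $\widehat R$ consist of the elements of $\cF_T$ that agree with those of $R$ outside $M$. Then one of the following holds.
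\begin{itemize}
\item[$(a)$] $R=\widehat R$, and this set is a pencil.
\item[$(b)$] $|M|=1$, the set $\widehat R$ is a Grassmannian of a projective space of dimension at least $2$, and the rulers contained in $\widehat R$ are its lines.
\end{itemize}
The case that occurs and the set $\widehat R$ do not depend on the chart. In particular $T\setminus M$ is good.
\end{prop}

\begin{proof}
Let $R_i\subseteq\cF_{T_i}$ be the shadows that make up $R$. The types $T_i$ are distinct, since a residue is determined by its flag. Put $F=F(R)$. Suppose $t\in T_i\setminus\typ F$ and $t\notin T_j$, and let $\omega'\in R_j$. A chamber through $F\cup F(\omega')$ yields a $t$-line in $R_i$ all of whose elements meet $\omega'$, contrary to (R2) and (R3). So $M=T_i\setminus\typ F$ does not depend on $i$.

If $\typ F\subseteq T_i$ for all $i$, then there is one sheet and $R=\widehat R$. By (B4) the trace of a test set on $R$ is a union of cells for a suitable chamber. So $R$ is a pencil by (R2) and (B1).

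Now suppose that $b\in\typ F\setminus T_1$. Let $t\in M$, and let $m\subseteq R_1$ be the $t$-line given by a chamber $c\supseteq F$. Its stabilizer lies in $P_F$, so $b=t\pm1$. Thus $M\subseteq\{b-1,b+1\}$, and by duality we may take $t=b-1$. Replace the $t$-member of an element of $m$ with a $t$-space $A$ between $c[t-1]$ and $c[t+2]$ that is not contained in $c[t+1]$. The resulting residue $\omega^*$ is joined to all elements of $m$, hence to almost all $\omega'\in R$.

Consider such an $\omega'$. Since $\omega'[t]\subseteq c[t+1]$, we have $\omega'[t]\neq A$. So $t$ is moving in the ruler through $\omega^*$ and $\omega'$, which by (R6) is a $\GL(V)$-image of $R$. Its flag therefore contains a $(t+1)$-space $A'\supseteq A$. Now $\omega'$ is incident with the two distinct $(t+1)$-spaces $A'$ and $c[t+1]$. Hence $b\notin\typ F(\omega')$, the member $\omega'[t]=A'\cap c[t+1]$ contains $c[t-1]$, and all larger members contain $c[t+2]$. It follows that $M=\{t\}$ and $R_1=m$. It also follows that $b\notin T_i$ for all $i$. By symmetry $\typ F\setminus T_i$ does not depend on $i$, so $R=m$. Together with (R6) this gives $(b)$.

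A \emph{triangle} consists of three pairwise joined elements not in one ruler. By (R6), the sets of moving types of two rulers in one sheet are equal or disjoint. If two vertices of a triangle differ in their $t$-member, then so does the third from one of them. Hence all three sides have the same moving types. So in case $(a)$ the ruler $R$ is not a side of a triangle. In case $(b)$ it is, and $\widehat R$ is the union of the rulers reached from $R$ by passing repeatedly to another side of a triangle. This description involves no chart. Finally, the union of the members of $\widehat R$ is a residue in every chart, of type $T\setminus M$ in the given one.
\end{proof}

\begin{lemma}\label{lattice}
The good types of a bipart are closed under union and intersection.
\end{lemma}

\begin{proof}
Let $\omega,\eta$ be good residues of types $T,T'$ with a common vertex. Then $\omega\cap\eta$ is good of type $T\cup T'$. If $T\not\subseteq T'$, apply Proposition~\ref{rulers} to the infinite orbit $O=G_\eta\omega$. By (R1) some ruler through $\omega$ has a joined pair in $O$. Then almost all of its elements lie in $O$, and so meet $\eta$. Hence its set $M$ of moving types is disjoint from $T'$. So $T\setminus M$ is a smaller good type containing $T\cap T'$, and we finish by induction.
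\end{proof}

For $s$ in the type of a bipart, let $T_s$ be the smallest good type containing $s$. Let $T_s^\circ$ be the largest good type properly contained in $T_s$, and put
$$[s]=T_s\setminus T_s^\circ=\{r:T_r=T_s\}.$$
The residues $\omega$ of the types $T_s$ are precisely the good residues for which there is a smallest good residue $\omega^\circ$ properly containing $\omega$. We call them \emph{irreducible}. The \emph{class} $C$ of $\omega$ is the set of all residues of type $T_s$ in $\omega^\circ$.

Let $R\ni\omega$ be a ruler obtained from any application of Proposition~\ref{rulers} to $\Theta=G\omega$; we can always take $O=\Theta$. We claim that
\begin{equation}\label{class}\widehat R=C.\end{equation}
Indeed, $T_s\setminus M$ is good, so $[s]\subseteq M$. This settles case $(b)$. In case $(a)$ we get $C\subseteq R$, so by (R2) almost all members of $R$ lie in $\omega^\circ$, and $M=[s]$.

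Thus classes do not depend on the chart. They form an admissible set, with $F(C)=F(\omega^\circ)$. Call $C$ \emph{geometric} if case $(b)$ occurs for some such $R$; otherwise $C$ is a pencil. A geometric class is the Grassmannian of $s$-spaces between two consecutive members $C[p]$ and $C[q]$ of $F(C)$, where $p=-1$ and $q=n$ are allowed. By Chow's theorem, changes of chart and elements of $G$ induce collineations or dualities between the corresponding spaces $C[q]/C[p]$.

The \emph{objects} of a geometric class $C$ are the subspaces strictly between $C[p]$ and $C[q]$. They include the members of $C$. The objects of any other class are just its members. The pairs $(C,v)$, with $v$ an object of $C$, form an admissible set. The flag $F(C,v)$ is the union of $F(C)$ and $v$.

\subsection{Pinning}
Let $z$ belong to an admissible set. We say that $z$ \emph{pins} the object $v$ of $C$ if the orbit of $v$ under $G_z\cap G_C$ is finite.

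\begin{lemma}\label{pin}
If two objects of $C$ of the same type lie in different orbits of $G_z\cap G_C$, then $z$ pins some object of $C$.
\end{lemma}

\begin{proof}
If $C$ is not geometric, then it is a pencil and the orbits are traces of test sets, so one of them is a singleton. If $C$ is geometric, let $H$ be the group of collineations of $C[q]/C[p]$ induced by $G_z\cap G_C$. Its linear elements form a normal subgroup, which by (B4) is a flag stabilizer. By hypothesis this flag is not empty, and $H$ fixes it.
\end{proof}

\begin{prop}\label{local}
If $z$ pins the object $v$ of $C$, then $F(C,v)\subseteq F(z)$ in every chart.
\end{prop}

\begin{proof}
Suppose not. Then $O=G_z(C,v)$ is infinite, and contains boundedly many pairs with any given class. If $v$ is a member of $C$, apply Proposition~\ref{rulers} to $G_zv\subseteq Gv$. By (R1) the rulers meet each class in a finite set, contradicting (\ref{class}). So the proposition holds for members, and we may assume that $C$ is geometric.

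Apply Proposition~\ref{rulers} to $O\subseteq\Theta=G(C,v)$, where $\pi(C,v)$ is the union of the members of $C$. If $(C',A)$ lies in a ruler $R$, then $\dim A$ is not moving at $(C',A)$, by (R3) and (R6). So $A\in F(R)$. Hence
\begin{equation}\label{dagger}
\mbox{$A$ is incident with every element of every ruler through $(C',A)$.}
\end{equation}
Choose two elements $(C_0,A)$ and $(C_1,A)$ of a $t$-line contained in a ruler. Let $p,s,q$ refer to these two classes, whose flags differ only in their $t$-members. The common objects of $C_0$ and $C_1$ are the objects lying between $\langle C_0[p],C_1[p]\rangle$ and $C_0[q]\cap C_1[q]$. Among them is an $s$-space $S$. Let $\omega_0\in C_0$ and $\omega_1\in C_1$ be the corresponding members. We show that $\omega_0$ pins $\omega_1$. Since $F(\omega_1)\not\subseteq F(\omega_0)$, this contradicts the first paragraph.

Let $h\in G$ fix $\omega_0$ and $C_1$, and suppose that it induces collineations $h_0,h_1$ on the objects of $C_0,C_1$. These $h$ form a subgroup of finite index in $G_{\omega_0}\cap G_{C_1}$, so it suffices to prove $h_1S=S$. If $A'$ is a common object with $\dim A'=\dim A$, then $(C_0,A')$ and $(C_1,A')$ are joined by (R6). So are their images under $h$, and (\ref{dagger}) gives $h_0A'=h_1A'$. We are done if $S$ is a span or an intersection of such objects. This is so unless $t=q$ and $\dim A=q-1>s$, or dually.

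Assume therefore that $t=q$ and $A=C_0[q]\cap C_1[q]\supsetneq S$. Let $N$ be the set of all $(C',v')\in\Theta$ for which some pair $(C',v'')$ is joined to a pair $(C_0,A_0)$ with $\dim A_0=q-1$ and $S\subseteq A_0$. This set is determined by $\omega_0$ together with the set of all $(q-1)$-dimensional objects of $C_0$. The $G$-orbit of this datum is admissible, and $h$ fixes the datum. So $N$ is an $h$-invariant test set.

Let $A_1\neq A$ be a hyperplane of $C_1[q]$ through $S$. Consider the $q$-line through $(C_1,A_1)$ whose $q$-members lie in $\langle C_0[q],C_1[q]\rangle$. Each of these $q$-members meets $C_0[q]$ in a hyperplane through $S$, so by (R6) the line lies in $N$, and in a ruler. Applying $h$ and (R2), we obtain a ruler $R$ through $(C_1,h_1A_1)$ almost all of whose elements lie in $N$. Let $m\subseteq R$ be a $t'$-line through $(C_1,h_1A_1)$.

We may assume $t'=q$. Indeed, otherwise almost all $(C',h_1A_1)\in m$ lie in $N$ and have $C'[q]\neq C_0[q]$ and $C'[t']\neq C_0[t']$. A ruler through a pair $(C_0,A_0)$ witnessing this membership has both $q$ and $t'$ moving at $(C_0,A_0)$. By (R6), $R$ is a $\GL(V)$-image of that ruler, so $q$ is moving in $R$ at $(C_1,h_1A_1)$.

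By (\ref{dagger}) and the definition of $N$, almost all elements of $m$ have a $q$-member containing $S$. These $q$-members intersect in $h_1A_1$, so $S\subseteq h_1A_1$. The hyperplanes $A_1$ under consideration intersect in $S$, and therefore $h_1S=S$.
\end{proof}

\subsection{Proof of Main Result~\ref{main1}}
We work in the chart given by $\Gamma$ itself. Call a class \emph{extremal} if its flag has as many members as possible among the classes of both biparts.

\begin{lemma}\label{lift}
Let $C$ be an extremal class of residues of type $T_r$, with union $\omega^\circ$, and let $m\subseteq\omega^\circ$ be an $r$-line of vertices. If a vertex $x$ of the other bipart is not joined to all elements of $m$ in the same color, then $x$ pins an object of $C$.
\end{lemma}

\begin{proof}
Say $m\subseteq\cF_I$. By extremality no $T_{r'}$ properly contains $T_r$. So $I\setminus[r]$ is the union of the $T_{r'}$ with $r'\notin[r]$, and is good. Apply Proposition~\ref{rulers} with $\Theta=\cF_I$ and with $O$ a residue of type $I\setminus[r]$. By (R1) some ruler has a joined pair in $O$, so its set $M$ of moving types lies in $[r]$. As $I\setminus M$ is good, $M=[r]$. A $\GL(V)$-image of this ruler contains $m$. It is a pencil, lies in $\omega^\circ$, and meets each member of $C$ at most once.

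Call $\omega\in C$ \emph{marked} if some ruler contained in $\omega^\circ$ meets $\omega$ in exactly one vertex $y$, and the color of $\{x,y\}$ differs from that of $\{x,y'\}$ for all other $y'$ in the ruler. The marked members form a set invariant under $G_x\cap G_C$, and we have just seen that it is not empty.

Take cells with respect to a chamber through $x$. If $\omega$ is marked, the ruler contains a line through $y$. Its type lies in $[r]$, and $y$ must be its gate. By (B2), $\omega$ is the gate of a line contained in $C$. So a member of $C$ in a cell of largest possible length is not marked. Now apply Lemma~\ref{pin}.
\end{proof}

Assume that $\Gamma$ is reduced, is not trivial and does not split. Let $C$ be an extremal class, say of residues of type $T_s$ in $\cF_I$, and put $T^\circ=T_s^\circ$. Let $p<s<q$, where $p$ and $q$ are consecutive in $T^\circ\cup\{-1,n\}$.

Since $\Gamma$ is reduced, by Lemma~\ref{lift} some $x\in\cF_J$ pins an object $v$ of $C$. By Proposition~\ref{local}, the orbits $G_Cx$ and $G_{(C,v)}x$ lie in the residues of $F(C)$ and $F(C,v)$ in $\cF_J$, in every chart. They equal these residues, as flag stabilizers are transitive on them. Hence $T^\circ$ and $\typ F(C,v)$ are good for $\cF_J$. Moreover, the map $\eta$ sending an element of $G(C,v)$ to the residue of its flag in $\cF_J$ is $G$-equivariant and independent of the chart.

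Let $r$, with $p<r<q$, belong to the type of either bipart. Let $\omega$ be a residue of type $T_r$ in that bipart whose flag is incident with $F(C)$. If the bipart is $\cF_I$, then $\omega$ meets some but not all members of $C$. If it is $\cF_J$, then $\omega$ meets some but not all residues $\eta(C,v')$ with $v'$ of the same type as $v$. In both cases Lemma~\ref{pin} shows that
\begin{equation}\label{omega}\omega\mbox{ pins an object of }C.\end{equation}
By Proposition~\ref{local}, $T^\circ\subseteq T_r$. As $T^\circ$ is good and $r\notin T^\circ$, we get $T^\circ\subseteq T_r^\circ$. By extremality $T_r^\circ=T^\circ$.

So Lemma~\ref{lift} applies to all $r$-lines with $p<r<q$, in both biparts. By Proposition~\ref{local}, a vertex that sees two colors on such a line shares its subflag of type $T^\circ$ with the elements of the line. Any change of the members of a vertex with dimension between $p$ and $q$ can be made by moving along such lines. Hence $\Gamma$ would split at $(p,q)$ if $T^\circ$ were not empty. We conclude that all classes have empty flag, and any of them can serve as $C$.

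Suppose $C$ is not geometric. Then $T_s=\typ F(C,v)$ is good for both biparts, and (\ref{omega}) and Proposition~\ref{local} give $T_s\subseteq T_r$ for all $r$ in both biparts. As $T_r^\circ=\emptyset$, we get $T_r=T_s$. Hence $I=J=T_s$ and $\cF_I=C$ is a pencil. So each $x'\in\cF_J$ sees a single color on $\cF_I$, with at most one exception. An exception is fixed by $P_{x'}$ and so is the flag $x'$. Thus $\Gamma$ is trivial, a contradiction.

Hence all classes are geometric, and in every chart the irreducible residues are residues of single subspaces. In particular $T_r=\{r\}$ for all $r$. Let $\psi$ be any chart. It induces on the objects of $C$ a collineation or duality $\theta:\PG(n,\L)\to\PG(n',\L')$. Let $A$ be a member of some vertex. Then $\psi$ maps the residue $\omega$ of $A$ in that bipart to the residue of a subspace $A'$. In either chart, this subspace is determined by the members of $C$, or the residues $\eta(C,v')$, that meet $\omega$, since a subspace is determined by its shadow in any Grassmannian. Therefore $A'=\theta(A)$, and $\psi$ is induced by $\theta$. This proves Main Result~\ref{main1}.

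We record two special cases, again for infinite skew fields. The first covers the flag versions of both families of bipartite graphs in \cite{DV}.

\begin{cor}\label{cor1}
Fix integers $k_{ij}$, $i\in I$, $j\in J$. Let $\Gamma$ be the bipartite graph on $\cF_I$ and $\cF_J$ defined by the conditions $\dim(x[i]\cap x'[j])=k_{ij}$ for all $i,j$, or by the conditions $\dim(x[i]\cap x'[j])\geq k_{ij}$ for all $i,j$. If $\Gamma$ is reduced, connected and not the bipartite complement of a matching, then the conclusion of Main Result~\ref{main1}$(ii)$ holds.
\end{cor}

\begin{proof}
The graph is not trivial. Suppose it splits at $(p,q)$, and call a pair of vertices \emph{near} if they have the same $p$-member and the same $q$-member. By connectedness, some adjacent pair $x,x'$ is not near. In the first case it follows that no near pair is adjacent.

In the second case, let $p<i,j<q$. We may change $x'[j]$ freely between $x'[p]$ and $x'[q]$. Putting it in general position with respect to $x[i]$ gives
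$$k_{ij}\leq\max\{\dim(x[i]\cap x'[p]),\ \dim(x[i]\cap x'[q])-(q-j)\}\leq\max\{p,\,i+j-q\}.$$
So every near pair satisfies the condition for $(i,j)$. For near pairs, the remaining conditions do not depend on the members with dimension between $p$ and $q$.

In both cases adjacency never depends on these members, so $\Gamma$ is not reduced, a contradiction.
\end{proof}

\begin{cor}\label{cor2}
Let $\Delta$ be a graph on $\cF_I$, neither empty nor complete, in which adjacency depends only on the Weyl distance. Then all automorphisms of $\Delta$ are induced by collineations or dualities if and only if its bipartite double does not split.
\end{cor}

\begin{proof}
In the bipartite double, give the pairs of equal flags a third color. The result is reduced and not trivial, and the new color does not affect splitting. Its automorphisms preserving each bipart are those of $\Delta$.
\end{proof}

\section{The finite case}\label{finite}
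We prove Main Result~\ref{main2}. Part $(i)$ was shown for all skew fields. Fix $n$ and $n'$, and suppose that for every $k$ there is a counterexample $\psi_k$ to $(ii)$ over skew fields $\L_k,\L_k'$ with more than $k$ elements. Up to the names of the colors there are finitely many choices for $I,J,\chi,I',J',\chi'$, so we may assume that these do not depend on $k$.

Take ultraproducts with respect to a non-principal ultrafilter. This gives infinite skew fields $\L,\L'$ and an isomorphism $\psi:\Gamma^n_{I,J;\chi}(\L)\to\Gamma^{n'}_{I',J';\chi'}(\L')$. Being reduced, being trivial and splitting are first-order properties. So by {\L}o\'s's theorem and Main Result~\ref{main1}, $\psi$ is induced by a collineation or a duality. This is also a first-order property: a subspace is determined by the vertices incident with it, so the only candidate for the inducing map is definable from $\psi$. Hence some $\psi_k$ has it, a contradiction.

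The theorem fails for $|\L|=2$ in every dimension. Join a point $x$ to a point-line flag $(y,L)$ when $x\in L\setminus\{y\}$. This graph is defined by a single Weyl distance, is reduced, is not trivial and does not split. But the flags correspond to the unordered pairs of points, so every permutation of the points induces an automorphism.

Our argument gives no explicit value for $N(n,n')$. We do not know whether it can be chosen independently of the dimensions, or whether the field with two elements is the only exception.

\begin{thebibliography}{99}
\bibitem{AB} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Math. 248, Springer, 2008.
\bibitem{AV} P. Abramenko and H. Van Maldeghem, Maps between buildings that preserve a given Weyl distance, \emph{Indag. Math.} 15 (2004), 305--319.
\bibitem{BH} A. Blunck and H. Havlicek, On bijections that preserve complementarity of subspaces, \emph{Discrete Math.} 301 (2005), 46--56.
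\bibitem{BV} S. Busch and H. Van Maldeghem, Lines and opposition in Lie incidence geometries of exceptional type, arXiv:2602.01110.
\bibitem{Chow} W.-L. Chow, On the geometry of algebraic homogeneous spaces, \emph{Ann. of Math.} 50 (1949), 32--67.
\bibitem{DP} A. De Schepper and A. Pasini, Maps related to polar spaces preserving an extremal Weyl distance, \emph{Combinatorial Theory} 5(2) (2025), \#8.
\bibitem{DV} A. De Schepper and H. Van Maldeghem, Graphs, defined by Weyl distance or incidence, that determine a vector space, \emph{Linear Algebra Appl.} 449 (2014); arXiv version January 2020.
\bibitem{DV2} A. De Schepper and H. Van Maldeghem, Maps related to polar spaces preserving a Weyl distance or an incidence condition, arXiv:1904.02976.
\bibitem{GV} E. Govaert and H. Van Maldeghem, Distance-preserving maps in generalized polygons. Part I: Maps on flags, \emph{Beitr\"age Algebra Geom.} 43 (2002), 89--110.
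\bibitem{KV} A. Kasikova and H. Van Maldeghem, Vertex opposition in spherical buildings, \emph{Des. Codes Cryptogr.} 68 (2013), 285--318.
\bibitem{Lim} M.-H. Lim, Surjections on Grassmannians preserving pairs of elements with bounded distance, \emph{Linear Algebra Appl.} 432 (2010), 1703--1707.
\bibitem{Neu} P. M. Neumann, The structure of finitary permutation groups, \emph{Arch. Math.} 27 (1976), 3--17.
\bibitem{Ust} V. A. Ustimenko-Bakumovskii, Maximality of the group $P\Gamma L_n(q)$ acting on subspaces of dimension $m$, \emph{Dokl. Akad. Nauk SSSR} 240 (1978), 1305--1308.
\end{thebibliography}
\end{document}
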